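\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tc}{\tilde c}

\begin{document}

\title[Normalized solutions with arbitrary trapping potentials]{Supercritical nonlinear Schr\"odinger equations with arbitrary trapping potentials: two normalized solutions and sharp concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We consider the problem
\[
-\Delta u+V(x)u+\lambda u=a|u|^qu\quad\text{in }\R^N,\qquad \int_{\R^N}u^2\,dx=1,
\]
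for all $N\ge1$ and all mass supercritical, Sobolev subcritical $q$. For every locally bounded trapping potential we find two positive solutions, a local minimizer and a mountain pass point, in an explicit range of $a$. No condition on the smoothness, growth or oscillation of $V$ is imposed. The main tool is a bound for $\lambda$ in terms of the mass and the Morse index, with a constant independent of $V$. We also determine the blow-up rate and profile of a mountain pass solution as $q\downarrow4/N$ or $a\downarrow0$, for an arbitrary potential well. When the minima of $V$ are asymptotically homogeneous, this solution concentrates at a flattest one.
\end{quote}

\section{Introduction}

The standing waves $\psi=e^{i\lambda t}u(x)$ of unit mass of the focusing equation
\[
i\psi_t=-\Delta\psi+V(x)\psi-a|\psi|^q\psi,\qquad (x,t)\in\R^N\times\R,\quad a>0,
\]
are given by the solutions $(u,\lambda)$ of
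\begin{equation}\label{eq:P}
-\Delta u+V(x)u+\lambda u=a|u|^qu\quad\text{in }\R^N,\qquad \int u^2=1 .
\end{equation}
Integrals are over $\R^N$ unless otherwise indicated. For $V\geq 0$ put
\[
T(u)=\int|\nabla u|^2,\qquad W(u)=\int Vu^2,\qquad P(u)=\int|u|^{q+2},
\]
and let $\cH=\{u\in H^1(\R^N):W(u)<\infty\}$ with its natural norm. The solutions of \eqref{eq:P} are the critical points of
\[
E(u)=E_{a,q}(u)=\frac12\big(T(u)+W(u)\big)-\frac a{q+2}P(u)
\quad\text{on}\quad S=\{u\in\cH:\|u\|_2=1\}.
\]
The mass critical exponent is $q_c=4/N$. We write $q^*=4/(N-2)$ if $N\ge3$ and $q^*=\infty$ if $N=1,2$, and we study the range $q_c<q<q^*$, in which $E$ is unbounded below on $S$.

For $N=q=2$, $E$ is the Gross--Pitaevskii energy of an attractive condensate. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$. Guo and Seiringer \cite{GS} proved that, in a trap, minimizers exist exactly when $a<a^*=\|Q\|_2^2$. They also showed that for
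\begin{itemize}
\item[$(V_e)$] $V(x)=\prod_{i=1}^l|x-z_i|^{p_i}$, with distinct points $z_i$ and $p_i\ge1$,
\end{itemize}
the minimizers concentrate at a flattest zero of $V$ as $a\uparrow a^*$. The limit $q\uparrow2$ was treated in \cite{GZZ}.

The supercritical side was taken up by J.~F.~Yang and J.~G.~Yang \cite{YY}; see also \cite{YY2}. They assume that $N=2$, $a<a^*$, and that $V$ is a $C^1$ trapping potential with
\begin{equation}\label{eq:YY}
(q-1)V+x\cdot\nabla V\ge-C,\qquad |x\cdot\nabla V|\le C(1+V).
\end{equation}
For $q>2$ sufficiently close to $2$ they obtain a local minimizer and a mountain pass solution $v_q$. Under $(V_e)$ they prove that $v_q$, translated and rescaled by $\|\nabla v_q\|_2$, converges in $L^2$ along subsequences to $\beta Q(\beta x)/\|Q\|_2$ for some $\beta>0$. The value of $\beta$, the blow-up rate and the blow-up point are identified in \cite{YY} only for $V=|x|^p$.

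Conditions such as \eqref{eq:YY} serve to bound Palais--Smale sequences through the Pohozaev identity, following Jeanjean \cite{J}. Restrictions on $x\cdot\nabla V$ or $|x|V$ recur in later work on decaying potentials \cite{BMRV,DZ,MRV}, and in the work of Yu \cite{Yu} on trapping potentials at the exponent $q^*$, which we do not consider. A second method combines the monotonicity trick with Morse index bounds \cite{BCJS,CJS} and with the blow-up analysis of \cite{EP,PV}. It has recently been applied to radial potentials by Carrillo and Jeanjean \cite{CJ} and to periodic potentials by He, Ikoma and Ji \cite{HIJ}. That analysis needs $V$ to be essentially constant at the blow-up scale. This can fail for a general trap, since a peak may move to regions where $V$ is large and oscillates rapidly. Finally, solutions concentrating at nondegenerate critical points of a smooth potential were constructed by reduction in \cite{PPVV}.

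Our hypotheses involve no derivative of $V$ and no upper bound at infinity:
\begin{itemize}
\item[$(V_0)$] $V\in L^\infty_{\rm loc}(\R^N)$ and $0=\operatorname{ess\,inf}V<V_\infty:=\lim_{L\to\infty}\operatorname{ess\,inf}_{|x|>L}V\le\infty$;
\item[$(V_1)$] $(V_0)$ holds with $V_\infty=\infty$.
\end{itemize}
Under $(V_1)$, $\mu_1>0$ denotes the first eigenvalue of $-\Delta+V$.

Let $U_q$ be the positive radial optimizer of the Gagliardo--Nirenberg inequality with $\|U_q\|_2=\|\nabla U_q\|_2=1$ (see \cite{W,K}). Set
\[
\sigma=\frac{Nq}4,\qquad K_q=P(U_q),\qquad \omega_q=\frac{q+2}{2\sigma}-1>0,\qquad b_q=\frac{1+\omega_q}{K_q},\qquad a^*=b_{q_c}.
\]
Then $-\Delta U_q+\omega_qU_q=b_qU_q^{q+1}$. For $N=2$ we have $U_2=Q/\|Q\|_2$, and $a^*$ is the number above. Define
\begin{equation}\label{eq:tau}
\tau^2=\Big(\frac{b_q}a\Big)^{\frac1{\sigma-1}},\qquad \tc=\frac{\sigma-1}{2\sigma}\,\tau^2 .
\end{equation}
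These are the values of $T$ and $E$ at the positive solution for $V=0$; for $N=2$, $\tau$ is the number $\tau_q$ of \cite{YY}. We shall see that $\{u\in S:E(u)<\tc\}$ is the union of the two disjoint open sets
\[
\Sigma_\pm=\{u\in S: E(u)<\tc,\ \pm(T(u)-\tau^2)>0\}.
\]
The mountain pass level is
\[
c=\inf_{\gamma\in\Gamma}\max_{[0,1]}E\circ\gamma,\qquad
\Gamma=\{\gamma\in C([0,1],S):\gamma(0)\in\Sigma_-,\ \gamma(1)\in\Sigma_+\}.
\]

\begin{Theorem}\label{thm1}
Assume $(V_1)$, $N\ge1$ and $q_c<q<q^*$.

$(i)$ If
\[
0<a\le\bar a_q:=b_q\Big(\frac{\sigma-1}{\sigma\mu_1}\Big)^{\sigma-1},
\]
then \eqref{eq:P} has two positive solutions $u_q$ and $v_q$. The first minimizes $E$ on $\{u\in S:T(u)<\tau^2\}$, and $E(u_q)<\tc\le c=E(v_q)$.

$(ii)$ For any $a>0$ such that $E|_S$ has a local minimizer, \eqref{eq:P} has at least two positive solutions.
\end{Theorem}

The theorem applies to discontinuous traps, and to $e^{|x|^2}-1$ and $|x|^2(2+\sin|x|)$, which violate \eqref{eq:YY}. In particular, \eqref{eq:YY} can be dropped in the situation of \cite{YY}:

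\begin{Corollary}\label{cor1}
Assume $(V_1)$ and fix $a\in(0,a^*)$. Then $a\le\bar a_q$ for $q$ close to $q_c$. As $q\downarrow q_c$, the solutions $u_q$ converge in $\cH$, along subsequences, to a minimizer of $E_{a,q_c}$ on $S$.
\end{Corollary}

The Pohozaev identity is replaced by the following inequality. The Morse index $m(u)$ of a solution is the supremum of the dimensions of the subspaces of $\cH$ on which
\[
\cQ_{u,\lambda}(\xi)=\int\Big(|\nabla\xi|^2+(V+\lambda)\xi^2-(q+1)a|u|^q\xi^2\Big)
\]
is negative definite.

\begin{Theorem}\label{thm2}
Let $q_c<q<q^*$, $0\le V\in L^1_{\rm loc}(\R^N)$ and $a,\lambda>0$. Every weak solution $u\in\cH$ of $-\Delta u+Vu+\lambda u=a|u|^qu$, of any sign, satisfies
\[
a^{\frac2q}\,\lambda^{\frac N2-\frac2q}\int u^2\le C(N,q)\,m(u).
\]
\end{Theorem}

On a fixed bounded domain, the boundedness of the left side as $\lambda\to\infty$ along solutions of bounded index follows from the blow-up analysis of \cite{EP,PV}. The point here is that the constant does not depend on $V$, and that no limit equation is needed.

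We turn to concentration. Consider sequences $(a_k,q_k)$ such that
\begin{equation}\label{eq:regime}
q_c<q_k<q^*,\qquad q_k\to q_0\in[q_c,q^*),\qquad \tc_k\to\infty .
\end{equation}
This includes the limit of \cite{YY}, where $a<a^*$ is fixed and $q_k\downarrow q_c$. It also includes $a_k\to0$ with $q$ fixed, and joint limits in which $q_k\downarrow q_c$ and $a_k\uparrow a^*$ slowly enough.

\begin{Theorem}\label{thm3}
Assume $(V_0)$ and \eqref{eq:regime}. Then $c_k-\tc_k\to0$. For large $k$, \eqref{eq:P} has a positive solution $(v_k,\lambda_k)$ with $E(v_k)=c_k$ such that
\begin{equation}\label{eq:rates}
\frac{T(v_k)}{\tau_k^2}=1+o\Big(\frac1{\tc_k}\Big),\qquad
\frac{\lambda_k}{\tau_k^2}=\omega_{q_k}+o\Big(\frac1{\tc_k}\Big),\qquad W(v_k)\to0,
\end{equation}
and, for a bounded sequence $\{x_k\}\subset\R^N$,
\begin{equation}\label{eq:profile}
\tau_k^{-N/2}v_k(x_k+\cdot/\tau_k)\to U_{q_0}\quad\text{in }H^1(\R^N).
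\end{equation}
\end{Theorem}

Here $V$ need not be trapping. The strict inequality in $(V_0)$ cannot be omitted: if $V=\pi/2+\arctan(x\cdot e)$ with $|e|=1$, the identity $\int(e\cdot\nabla V)u^2=0$ excludes all solutions.

Since $W(v_k)\to0$, the mass collects where $V$ is smallest. To decide between several minima, suppose that
\begin{itemize}
\item[$(V_h)$] $V$ is continuous, satisfies $(V_0)$, and has finitely many zeros $z_1,\dots,z_l$. Moreover $V(z_i+x)=V_i(x)+o(|x|^{p_i})$ as $x\to0$, where $V_i$ is continuous, homogeneous of degree $p_i>0$, and positive for $x\neq0$.
\end{itemize}
Put
\[
p=\max_ip_i,\qquad H_i(y)=\int V_i(x+y)U_{q_0}^2(x)\,dx,\qquad \kappa=\min\{H_i(y):p_i=p,\ y\in\R^N\}.
\]

\begin{Theorem}\label{thm4}
Assume $(V_h)$ and \eqref{eq:regime}. Then
\[
c_k=\tc_k+\Big(\frac\kappa2+o(1)\Big)\tau_k^{-p}.
\]
Along a subsequence, the solutions of Theorem \ref{thm3} satisfy
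\begin{equation}\label{eq:flat}
\tau_k^{-N/2}v_k(z_i+\cdot/\tau_k)\to U_{q_0}(\cdot-y)\quad\text{in }H^1(\R^N)
\end{equation}
for some $i$ and $y$ with $p_i=p$ and $H_i(y)=\kappa$.
\end{Theorem}

For the potentials $(V_e)$, the conclusion does not depend on how the solution was found.

\begin{Corollary}\label{cor2}
Assume $(V_e)$ and \eqref{eq:regime} with $q_0=q_c$. Let $v_k$ be any positive solutions of \eqref{eq:P} with $\tc_k\le E(v_k)\le c_k+o(\tau_k^{-p})$. Then \eqref{eq:rates} and \eqref{eq:profile} hold. Along a subsequence, \eqref{eq:flat} holds with $y=0$, where $z_i$ minimizes $\prod_{j\ne i}|z_i-z_j|^{p_j}$ among the zeros with $p_i=p$.
\end{Corollary}

The solutions of \cite{YY} satisfy this energy bound, by \cite[Proposition 4.1 and Remark 4.1]{YY} and Theorem \ref{thm4}. Hence $\beta=1$ always holds in \cite[Theorem 1.3]{YY}, the convergence is in $H^1$, the rate is $\tau_q$, and the blow-up point is a flattest zero. We make no claim about uniqueness or about the optimality of $\bar a_q$.

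Section 2 contains the basic inequalities and the proof of Theorem \ref{thm2}. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section 3. In Section 4 we introduce a dilation which acts only in a fixed ball, and use it to estimate $c$. The concentration results are proved in Section 5.

\section{Preliminaries}

The sharp Gagliardo--Nirenberg inequality \cite{W} is
\begin{equation}\label{eq:GN}
P(f)\le K_q\,T(f)^\sigma\|f\|_2^{q+2-2\sigma},\qquad f\in H^1(\R^N).
\end{equation}
Since $2\sigma/(q+2)=1/(1+\omega_q)$, Young's inequality gives
\begin{equation}\label{eq:GN2}
\|f\|_*^2:=T(f)+\omega_q\|f\|_2^2\ge(1+\omega_q)\big(P(f)/K_q\big)^{\frac2{q+2}} .
\end{equation}

\begin{Lemma}\label{lem:opt}
Let $q_k\to q_0\in[q_c,q^*)$. Then $K_{q_k}\to K_{q_0}$. If $w_k\ge0$, $\|w_k\|_2=1$, $\int w_k^{q_k+2}=K_{q_k}$ and $T(w_k)\to1$, then $w_k(\cdot+y_k)\to U_{q_0}$ in $H^1$ for suitable $y_k$. Moreover $U_{q_k}\to U_{q_0}$ in $H^1$, and $U_{q_k}+|\nabla U_{q_k}|\le Ce^{-\delta|x|}$ with $C,\delta>0$ independent of $k$.
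\end{Lemma}

\begin{proof}
Fix $q'\in(q_0,q^*)$. For $s\ge0$ and large $k$ we have $|s^{q_k+2}-s^{q_0+2}|\le C|q_k-q_0|(s^2+s^{q'+2})$. So $\int|f|^{q_k+2}\to\int|f|^{q_0+2}$ uniformly on bounded subsets of $H^1$. Hence $K_{q_k}\to K_{q_0}$, and $\{w_k\}$ is a normalized optimizing sequence for \eqref{eq:GN} with exponent $q_0$. Such sequences are relatively compact in $H^1$ up to translations \cite{L}, and their nonnegative limits are translates of $U_{q_0}$ \cite{K}. For $w_k=U_{q_k}$, radial symmetry forces $y_k\to0$. Since $\omega_{q_k}\to\omega_{q_0}>0$, the decay follows from local elliptic estimates and the comparison principle.
\end{proof}

For $u\in S$ define
\[
\rho(u)=\Big(\frac{P(u)}{K_q}\Big)^{1/\sigma},\qquad h(u)=\log\frac{\rho(u)}{\tau^2},\qquad
R(u)=\frac12\big(T(u)-\rho(u)+W(u)\big).
\]
By \eqref{eq:GN}, $\rho\le T$, so $R\ge0$. By \eqref{eq:tau},
\begin{equation}\label{eq:aP}
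aP=(1+\omega_q)\tau^2e^{\sigma h},\qquad aP-T-W=\tau^2\big((1+\omega_q)e^{\sigma h}-e^h\big)-2R .
\end{equation}
At a solution, the second quantity equals $\lambda$. The energy splits as
\begin{equation}\label{eq:split}
E=g(\rho)+R,\qquad g(s)=\frac s2-\frac{\tau^2}{2\sigma}\Big(\frac s{\tau^2}\Big)^\sigma=\frac s2-\frac{a\,s^\sigma}{2\sigma b_q}.
\end{equation}
The function $g$ increases on $[0,\tau^2]$, decreases afterwards, and $g(\tau^2)=\tc$. Also $E(u)\ge g(s)$ for every $s\in[\rho(u),T(u)]$. Thus $E(u)<\tc$ implies $\tau^2\notin[\rho(u),T(u)]$. It follows that $\{E<\tc\}=\Sigma_-\cup\Sigma_+$, that $c\ge\tc$, and that
\begin{equation}\label{eq:Sigma}
\Sigma_\pm=\{u\in S:E(u)<\tc,\ \pm h(u)>0\}.
\end{equation}
The map $u\mapsto|u|$ is continuous on $\cH$ and preserves $T$, $W$ and $P$. So it suffices to use paths of nonnegative functions in the definition of $c$.

Under $(V_0)$, solutions belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$, and nonnegative solutions of \eqref{eq:P} are positive. Under $(V_1)$, $\cH$ embeds compactly in $L^s$ for $2\le s<q^*+2$. In that case, testing with the positive first eigenfunction $\varphi_1\in S$ gives
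\begin{equation}\label{eq:low}
\lambda>-\mu_1\quad\text{for every positive solution.}
\end{equation}

For $w_1,w_2\in S$, let $c_a(w_1,w_2)$ be the infimum of $\max E_{a,q}\circ\gamma$ over the paths $\gamma$ in $S$ from $w_1$ to $w_2$. Under $(V_1)$, $T+W$ is coercive on $\cH$, and $E'$, $E''$ are H\"older continuous on bounded sets. The next statement is therefore a special case of \cite[Theorem 1.5 and Remarks 1.6--1.8]{BCJS}.

\begin{Lemma}\label{lem:BCJS}
Assume $(V_1)$. Let $w_1,w_2\in S$ be nonnegative, and let $c_a(w_1,w_2)>\max_iE_{a,q}(w_i)$ for all $a$ in an interval of $(0,\infty)$. For almost every such $a$ there are $\varepsilon_n\to0^+$ and a bounded sequence of nonnegative $u_n\in S$ such that, with $\lambda_n=-E'(u_n)u_n$,
\[
E(u_n)\to c_a(w_1,w_2),\qquad E'(u_n)+\lambda_nu_n\to0\quad\text{in }\cH',
\]
and every subspace of $\{\xi\in\cH:\int u_n\xi=0\}$ whose nonzero elements satisfy $\cQ_{u_n,\lambda_n}(\xi)<-\varepsilon_n\|\xi\|_\cH^2$ has dimension at most one.
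\end{Lemma}

We close this section with the Morse index inequality. Testing the second variation with $u$ times a cut-off is a device of Bahri--Lions \cite{BL} and Farina \cite{Fa}. We combine it with a count of dyadic cubes, in the spirit of the eigenvalue estimates of Fefferman and Phong \cite{Fe}.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We may assume $m=m(u)<\infty$. Constants in this proof depend only on $N$ and $q$. For a compactly supported Lipschitz function $\phi$, testing the equation with $u\phi^2$ gives
\begin{equation}\label{eq:test}
\int|\nabla(u\phi)|^2+\int(V+\lambda)u^2\phi^2=a\int|u|^{q+2}\phi^2+\int u^2|\nabla\phi|^2 .
\end{equation}
Therefore
\[
\cQ_{u,\lambda}(u\phi)=\int u^2|\nabla\phi|^2-qa\int|u|^{q+2}\phi^2,
\]
an expression which contains neither $V$ nor $\lambda$.

For a cube $I$ of side $\ell$, let $I^*$ be the concentric open cube of side $3\ell$, and put
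\[
\phi_I(x)=\big(1-\operatorname{dist}(x,I)/\ell\big)_+^{(q+2)/q}.
\]
Then $\phi_I=1$ on $I$, $\phi_I=0$ outside $I^*$, and $|\nabla\phi_I|^2\le C\ell^{-2}\phi_I^{4/(q+2)}$. Call $I$ \emph{bad} if $\cQ_{u,\lambda}(u\phi_I)<0$, and \emph{good} otherwise. A grid of cubes of side $\ell$ splits into $3^N$ classes, in each of which the $I^*$ are disjoint. Hence each grid contains at most $3^Nm$ bad cubes.

Let $I$ be good. By H\"older's inequality,
\[
qa\int|u|^{q+2}\phi_I^2\le\int u^2|\nabla\phi_I|^2
\le C\ell^{-2+\frac{Nq}{q+2}}\Big(\int|u|^{q+2}\phi_I^2\Big)^{\frac2{q+2}} .
\]
Thus $\int_I|u|^{q+2}\le C(a\ell^2)^{-(q+2)/q}\ell^N$, and a second use of H\"older's inequality gives
\begin{equation}\label{eq:good1}
\int_Iu^2\le Ca^{-2/q}\ell^{N-4/q}.
\end{equation}
By \eqref{eq:test} we also have
\begin{equation}\label{eq:good2}
\int(V+\lambda)u^2\phi_I^2\le\Big(1+\frac1q\Big)\int u^2|\nabla\phi_I|^2\le C\ell^{-2}\int_{I^*}u^2 .
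\end{equation}

Now take nested grids of sides $2^{-j}L$, $j\ge0$, and let $D$ be the union of the bad cubes of side $L$. The points that lie in a bad cube of every generation form a null set. Every other point of $D$ lies in a good cube, of some generation $j\ge1$, whose parent is bad. There are at most $6^Nm$ such cubes in each generation. Since $N-4/q>0$, \eqref{eq:good1} yields
\begin{equation}\label{eq:bad}
\int_Du^2\le Cm\,a^{-2/q}\sum_{j\ge1}(2^{-j}L)^{N-4/q}\le Cm\,a^{-2/q}L^{N-4/q}.
\end{equation}
Summing \eqref{eq:good2} over the good cubes of side $L$, and using $V\ge0$, we get
\[
\lambda\int_{\R^N\setminus D}u^2\le C_1L^{-2}\int u^2 .
\]
Choose $L^2=2C_1/\lambda$. Then $\int u^2\le2\int_Du^2$, and \eqref{eq:bad} completes the proof.
\end{proof}

\begin{Remark}
Some upper bound on $a$ is necessary in Theorem \ref{thm1}$(i)$. Assume $(V_1)$, let $u$ be a positive solution of \eqref{eq:P}, and take $L=1$ above. The estimates \eqref{eq:good1}--\eqref{eq:bad} do not use the sign of $\lambda$. By \eqref{eq:good2} and \eqref{eq:low}, $\int_{\R^N\setminus D}Vu^2\le C(1+\mu_1)$. So at least half of the mass lies in $D$ and in a bounded number of good cubes. Hence $a^{2/q}\le C(N,q,V)(1+m(u))$. Local minimizers have one sign and index at most one (see Section 3), so there are none for large $a$.
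\end{Remark}

\section{Existence}

Throughout this section $(V_1)$ holds.

\begin{Lemma}\label{lem:comp}
Fix $q\in(q_c,q^*)$. Let $v_n$ be positive solutions of \eqref{eq:P} with coefficients $a_n\to a>0$. Suppose $m(v_n)\le2$ and $\sup_nE_{a_n,q}(v_n)<\infty$. Then a subsequence converges in $\cH$ to a positive solution $v$, with coefficient $a$, and $m(v)\le2$.
\end{Lemma}

\begin{proof}
The multipliers $\lambda_n$ are bounded, by \eqref{eq:low} and Theorem \ref{thm2}. The identity
\[
E_{a_n,q}(v_n)=\frac q{2(q+2)}\big(T(v_n)+W(v_n)\big)-\frac{\lambda_n}{q+2}
\]
then bounds $v_n$ in $\cH$. Along a subsequence, $\lambda_n\to\lambda$, $v_n\rightharpoonup v$ in $\cH$, and $v_n\to v$ in $L^2\cap L^{q+2}$. Thus $v\geq0$ solves \eqref{eq:P}. Since $T(v_n)+W(v_n)=a_nP(v_n)-\lambda_n\to T(v)+W(v)$, the convergence is strong. If $\cQ_{v,\lambda}$ were negative definite on a three-dimensional space, the same would hold for $\cQ_{v_n,\lambda_n}$ with $n$ large.
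\end{proof}

\begin{Proposition}\label{prop:mp}
Let $w_1,w_2\in S$ be nonnegative and $c_a(w_1,w_2)>\max_iE(w_i)$. Then \eqref{eq:P} has a positive solution $v$ with $E(v)=c_a(w_1,w_2)$ and $m(v)\le2$.
\end{Proposition}

\begin{proof}
The function $a'\mapsto c_{a'}(w_1,w_2)$ is nonincreasing. As an infimum of continuous functions it is upper semicontinuous, hence continuous from the left. So Lemma \ref{lem:BCJS} applies on an interval $(a-\delta,a)$.

For almost every $a'$ in this interval, the sequence given by that lemma has a strongly convergent subsequence, by the compact embedding. Its limit is a positive solution at the level $c_{a'}(w_1,w_2)$. The limiting quadratic form has index at most one on the tangent space of $S$. This space has codimension one, so the Morse index is at most two. Let $a'\uparrow a$ and apply Lemma \ref{lem:comp}.
\end{proof}

The local minimization below follows \cite{NTV,PV,YY}.

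\begin{proof}[\bf Proof of Theorem \ref{thm1}]
If $0\le\varphi\in S\cap C_c^\infty$, then $E(t^{N/2}\varphi(t\,\cdot))\to-\infty$ as $t\to\infty$. In particular $\Sigma_+\ne\emptyset$.

$(i)$ The condition $a\le\bar a_q$ is equivalent to $2\tc\ge\mu_1$. Hence $E(\varphi_1)<\mu_1/2\le\tc$ and $T(\varphi_1)\le\mu_1<\tau^2$, that is, $\varphi_1\in\Sigma_-$. On $\{u\in S:T(u)\le\tau^2\}$ the functional $P$ is bounded, so minimizing sequences of $E$ are bounded in $\cH$. By the compact embedding there is a minimizer $u_q\ge0$. Since $E(u_q)<\tc$, we have $T(u_q)<\tau^2$. Thus $u_q$ is a positive solution.

The level $c$ is the infimum of $c_a(w_1,w_2)$ over nonnegative $w_1\in\Sigma_-$ and $w_2\in\Sigma_+$. Each such pair satisfies $c_a(w_1,w_2)\ge\tc>\max_iE(w_i)$. Proposition \ref{prop:mp} gives positive solutions of index at most two whose energies tend to $c$. Lemma \ref{lem:comp} gives $v_q$.

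$(ii)$ At a local minimizer $u$, the form $\cQ_{u,\lambda}$ is nonnegative on the tangent space, so $m(u)\le1$. Since $\cQ_{u,\lambda}(u^\pm)=-qaP(u^\pm)$, $u$ does not change sign, and we may take $u>0$. Choose $\delta\in(0,1)$ such that $E\ge E(u)$ on $\{f\in S:\|f-u\|_\cH\le2\delta\}$. Let $e_\delta$ be the infimum of $E$ on $\{f\in S:\|f-u\|_\cH=\delta\}$.

If $e_\delta>E(u)$, apply Proposition \ref{prop:mp} with $w_1=u$ and a nonnegative $w_2$ with $E(w_2)<E(u)$. If $e_\delta=E(u)$, let $\tilde u\in S$ be a weak limit of a minimizing sequence for $e_\delta$. Then $\|\tilde u-u\|_\cH\le\delta$ and $E(\tilde u)\le E(u)$, so $E(\tilde u)=E(u)$. The convergence is therefore strong, and $\|\tilde u-u\|_\cH=\delta$. Thus $\tilde u\neq\pm u$ is another local minimizer. It has one sign, and $|\tilde u|$ is a second positive solution.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
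By Lemma \ref{lem:opt}, $\bar a_q\to a^*$ as $q\downarrow q_c$, and $g(s)\to\frac12(1-a/a^*)s$ for each fixed $s$. We have $g(T(u_q))\le E(u_q)<\mu_1/2$, and $g$ increases on $[0,\tau^2]$. So $T(u_q)$ is bounded, and then so are $P(u_q)$ and $W(u_q)$. Along a subsequence, $u_q\rightharpoonup u_0\in S$ and $\int u_q^{q+2}\to\int u_0^{q_c+2}$. Every fixed $f\in S$ has $T(f)<\tau^2$ for $q$ close to $q_c$. Hence
\[
E_{a,q_c}(u_0)\le\liminf E_{a,q}(u_q)\le\limsup E_{a,q}(u_q)\le E_{a,q_c}(f).
\]
Thus $u_0$ is a minimizer. The choice $f=u_0$ gives convergence of the norms in $\cH$.
\end{proof}

\section{Energy estimates}

From now on we assume $(V_0)$ and \eqref{eq:regime}. We take $k$ large and usually omit it from the notation. Fix $M\in(0,V_\infty/8)$ and put
\[
\cN_M=\{u\in S:\ u\ge0,\ R(u)\le M,\ |h(u)|\le1\}.
\]
For each $k$ this set is closed and bounded in $\cH$. Constants $C$, and the threshold for $k$, may depend on $V$, $M$ and the sequence \eqref{eq:regime}. They are independent of $k$ and of $u\in\cN_M$.

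Let $G(h)=g(\tau^2e^h)$, so that $E=G(h)+R$ by \eqref{eq:split}. Since
\[
G'(h)=-\sigma\tc\,e^h\,\frac{e^{(\sigma-1)h}-1}{\sigma-1},
\]
we have, also when $\sigma\to1$,
\begin{equation}\label{eq:G}
\frac{\tc}{C}\le-\frac{G'(h)}h\le C\tc,\qquad \frac{\tc\,h^2}C\le\tc-G(h)\le C\tc\,h^2\qquad(0<|h|\le3).
\end{equation}
Choose $L_0>0$ with $V\ge8M$ almost everywhere outside $B_{L_0}$, and put $L=L_0+3$. Then
\begin{equation}\label{eq:out}
\int_{|x|\ge L_0}u^2\le\frac{R(u)}{4M}\le\frac14\qquad(u\in\cN_M).
\end{equation}
The elements of $\cN_M$ need not solve any equation, but they obey the following estimates of Agmon type.

\begin{Lemma}\label{lem:tail}
For every $u\in\cN_M$ there is $y\in B_{L_0+1}$ such that, with $\rho=\rho(u)$,
\begin{gather}
\int\min\{|x-y|,1\}^2|\nabla u|^2\le C,\label{eq:tail1}\\
\int_{|x|\ge L}\Big(|\nabla u|^2+\rho u^2+\rho\,\frac{u^{q+2}}{P(u)}\Big)\le CR(u).\label{eq:tail2}
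\end{gather}
Moreover $\rho^{-N/4}u(y+\cdot/\sqrt\rho)\to U_{q_0}$ in $H^1$ as $k\to\infty$, uniformly in $u\in\cN_M$.
\end{Lemma}

\begin{proof}
The function $w=\rho^{-N/4}u(y+\cdot/\sqrt\rho)$ satisfies
\[
\|w\|_2=1,\qquad P(w)=K_q,\qquad T(w)=1+\theta,\quad\text{where }\theta=\frac{T(u)-\rho}\rho\le\frac{2eM}{\tau^2}.
\]
Lemma \ref{lem:opt}, applied to an arbitrary sequence of such functions, allows us to choose $y$ so that the last assertion holds. Given $\varepsilon\in(0,1/2)$, there is thus a fixed $\ell$ such that, for large $k$, the $L^2$ and $L^{q+2}$ norms of $w$ outside $B_\ell$ are at most $\varepsilon$. By \eqref{eq:out}, the ball $B_{\ell/\sqrt\rho}(y)$ meets $B_{L_0}$. For large $k$ it follows that $|y|<L_0+1$ and that this ball lies in $B_{L_0+2}$.

Let $\eta$ be Lipschitz, with $0\le\eta\le1/2$ and $\eta=0$ on $B_\ell$. Put $\chi=\sqrt{1-\eta^2}$. Then $|\nabla\chi|\le|\nabla\eta|$, and the IMS localization formula gives
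\[
\|\chi w\|_*^2+\|\eta w\|_*^2\le1+\omega_q+\theta+2\int|\nabla\eta|^2w^2 .
\]
We have $P(\chi w)\le K_q$ and $\chi^{q+2}\ge1-\frac{q+2}2\eta^2$. So \eqref{eq:GN2} and the inequalities of H\"older and Sobolev give
\[
\|\chi w\|_*^2\ge(1+\omega_q)\frac{P(\chi w)}{K_q}\ge1+\omega_q-C\int\eta^2w^{q+2},\qquad
\int\eta^2w^{q+2}\le C\varepsilon^q\|\eta w\|_*^2,
\]
with $C$ independent of $\varepsilon$. Fixing $\varepsilon$ small, we obtain $\|\eta w\|_*^2\le2\theta+4\int|\nabla\eta|^2w^2$. In the original variables, these estimates show that
\[
\int\eta^2\Big(|\nabla u|^2+\rho u^2+\rho\,\frac{u^{q+2}}{P(u)}\Big)\le C\Big(T(u)-\rho+\int|\nabla\eta|^2u^2\Big)
\]
for all Lipschitz $\eta$ with values in $[0,1/2]$ which vanish on $B_{\ell/\sqrt\rho}(y)$.

Take $\eta=\frac12\min\{(|x-y|-\ell/\sqrt\rho)_+,1\}$. Since $\min\{|x-y|,1\}\le2\eta+\ell/\sqrt\rho$ and $T(u)\le2\rho$, we get \eqref{eq:tail1}. The choice $\eta=\frac12\min\{(|x|-L_0-2)_+,1\}$, together with \eqref{eq:out}, gives \eqref{eq:tail2}.
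\end{proof}

The dilations used in \cite{J,YY} need not map $\cH$ into itself. We therefore dilate only inside a fixed ball.

\begin{Lemma}\label{lem:dil}
For every $u\in\cN_M$ there is a continuous curve $\{u^t\}_{|t|\le1}$ of nonnegative functions in $S$, with $u^0=u$, along which $R$ and $h$ are of class $C^1$ and
\begin{equation}\label{eq:dil}
\Big|\frac d{dt}R(u^t)\Big|\le C\big(\sqrt{R(u)}+|t|\big),\qquad 1\le\frac d{dt}h(u^t)\le3 .
\end{equation}
If $u$ solves \eqref{eq:P}, then $\frac d{dt}E(u^t)=0$ at $t=0$.
\end{Lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(B_{8L})$ with $\psi=1$ on $B_{7L}$. Take $y$ from Lemma \ref{lem:tail}, let $\Phi_t$ be the flow of the field $X(x)=\psi(x)(x-y)$, and set
\[
u^t=(\det D\Phi_t)^{1/2}\,u\circ\Phi_t .
\]
This formula defines a unitary group on $L^2$, and $u^t=u$ outside $B_{8L}$. Hence $t\mapsto u^t$ is continuous in $S$. A change of variables gives
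\[
T(u^t)=\int|A_t\nabla u+\alpha_tu|^2,\qquad P(u^t)=\int j_t\,u^{q+2},
\]
where the matrix $A_t(x)$, the vector $\alpha_t(x)$, the scalar $j_t(x)$ and their $t$-derivatives are bounded by $C$. For $x\in B_L$ and $|t|\le1$ we have $\Phi_t^{-1}(x)=y+e^{-t}(x-y)$. So $A_t=e^t\,\mathrm{Id}$, $\alpha_t=0$ and $j_t=e^{2\sigma t}$ on $B_L$. By \eqref{eq:tail2},
\[
T(u^t)=e^{2t}T(u)+O(R(u)),\qquad P(u^t)=e^{2\sigma t}P(u)\big(1+O(R(u)/\rho(u))\big),
\]
where the errors are measured in $C^1([-1,1])$. Consequently $\rho(u^t)=e^{2t}\rho(u)+O(R(u))$ in the same sense. This proves the bound for $h$, and shows that
\[
\Big|\frac d{dt}(T-\rho)(u^t)\Big|\le CR(u)\le C\sqrt{R(u)} .
\]

For the potential term we differentiate $u^t$ instead of $V$. The curve $u^t$ is $C^1$ in $L^2$. By unitarity and \eqref{eq:tail1},
\[
\|\partial_tu^t\|_2=\big\|X\cdot\nabla u+\tfrac12(\operatorname{div}X)u\big\|_2\le C .
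\]
As $\partial_tu^t$ is supported in $B_{8L}$, where $V$ is bounded, we find
\[
\sqrt{W(u^t)}\le\sqrt{W(u)}+C|t|,\qquad
\Big|\frac d{dt}W(u^t)\Big|=2\Big|\int Vu^t\,\partial_tu^t\Big|\le C\sqrt{W(u^t)} .
\]
This proves \eqref{eq:dil}. Finally, a solution belongs to $H^2_{\rm loc}$. In that case $u^t$ is differentiable in $\cH$ at $t=0$, and its derivative is tangent to $S$.
\end{proof}

We can now reduce the mountain pass level to the minimization problem
\[
r=\inf\{R(u):u\in S,\ h(u)=0\}.
\]

\begin{Proposition}\label{prop:level}
We have $r\to0$ and
\[
\tc+r\le c\le\tc+\big(1+C/\tc\big)r .
\]
Under $(V_h)$, moreover, $\limsup\tau^pr\le\kappa/2$.
\end{Proposition}

\begin{proof}
Fix a cut-off $0\le\zeta\in C_c^\infty(B_1)$ equal to $1$ near the origin. For $z\in\R^N$, let $f_{s,z}\in S$ be the $L^2$ normalization of $\zeta(x-z)s^{N/2}U_q(s(x-z))$. By Lemma \ref{lem:opt}, both $T(f_{s,z})$ and $\rho(f_{s,z})$ equal $s^2+O(e^{-\delta s})$ for some $\delta>0$. By continuity there is $s=\tau+o(1)$, independent of $z$, with $h(f_{s,z})=0$. Hence
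\begin{equation}\label{eq:r}
r\le\tfrac12W(f_{s,z})+O(e^{-\delta\tau}).
\end{equation}
If $z$ is a Lebesgue point of $V$, the uniform decay of $U_q$ gives $W(f_{s,z})\to V(z)$. Since $\operatorname{ess\,inf}V=0$, we get $r\to0$. Under $(V_h)$, take $z=z_i+y/\tau$, where $p_i=p$ and $H_i(y)=\kappa$. Dominated convergence gives $\tau^pW(f_{s,z})\to\kappa$, and the last assertion follows from \eqref{eq:r}.

By \eqref{eq:Sigma}, every path in $\Gamma$ meets $\{h=0\}$, where $E=\tc+R$. Thus $c\ge\tc+r$. Conversely, let $u\in\cN_M$ with $h(u)=0$. Then $|t|\le|h(u^t)|\le3$. By \eqref{eq:G}, \eqref{eq:dil} and Young's inequality,
\[
E(u^t)\le\tc-\frac{\tc\,t^2}C+R(u)+C\sqrt{R(u)}\,|t|+Ct^2
\le\tc+\Big(1+\frac{C'}{\tc}\Big)R(u)-\frac{\tc\,t^2}{2C}.
\]
In particular $u^{\pm1}\in\Sigma_\pm$, so this curve belongs to $\Gamma$ after reparametrization. Since $r<M$, we may let $R(u)\to r$.
\end{proof}

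\section{Blow-up analysis}

We first show that the level $c$ is attained inside $\cN_M$. The argument is independent of Section 3.

\begin{Proposition}\label{prop:loc}
For large $k$, \eqref{eq:P} has a positive solution $v\in\cN_M$ with $E(v)=c$.
\end{Proposition}

\begin{proof}
\emph{Step 1. For fixed large $k$, every Palais--Smale sequence $\{u_n\}$ of $E|_S$ at the level $c$ with $\operatorname{dist}_\cH(u_n,\cN_M)\to0$ has a convergent subsequence.}

The sequence is bounded, and $G(h(u_n))\ge\tc-M-o(1)$. Thus $\limsup_n|h(u_n)|\le C\tc^{-1/2}$ by \eqref{eq:G}. By \eqref{eq:aP}, along a subsequence the approximate multipliers $-E'(u_n)u_n$ converge to some $\lambda\ge\omega_q\tau^2/2$. We may also assume $u_n\rightharpoonup v$, and then $v$ solves the equation in \eqref{eq:P} with this $\lambda$. For $f_n=u_n-v$, the Brezis--Lieb lemma gives
\begin{equation}\label{eq:BL}
T(f_n)+W(f_n)+\lambda\|f_n\|_2^2=aP(f_n)+o(1).
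\end{equation}
Assume that $P(f_n)/(K_q\tau^{2\sigma})\to\vartheta$. Then $aP(f_n)\to(1+\omega_q)\tau^2\vartheta$. Applying \eqref{eq:GN2} to $\tau^{-N/2}f_n(\cdot/\tau)$, we deduce from \eqref{eq:BL} that $\vartheta^{2/(q+2)}\le2\vartheta$. On the other hand $f_n\to0$ in $L^{q+2}(B_L)$, so \eqref{eq:tail2} and Fatou's lemma give $\vartheta\le C\tau^{-2}$. For large $k$ this forces $\vartheta=0$. By \eqref{eq:BL}, $f_n\to0$ in $\cH$.

\emph{Step 2. For large $k$ and every $\varepsilon\in(0,M/8)$, some path of $\Gamma$ lies in $\cN_M\cap\{E\le c+\varepsilon\}$.}

By Proposition \ref{prop:level} we may assume $c\le\tc+M/8$. Define $h_-<0<h_+$ by $G(h_\pm)=\tc-M/4$. By \eqref{eq:G}, $|h_\pm|$ is comparable to $\tc^{-1/2}$. Take a path $\gamma\in\Gamma$ of nonnegative functions on which $E\le c+\varepsilon$. Let $s_+$ be the first time at which $h\circ\gamma=h_+$, or $s_+=1$ if there is none. Let $s_-$ be the last time before $s_+$ at which $h\circ\gamma=h_-$, or $s_-=0$ if there is none. On $[s_-,s_+]$ we have $h_-\le h\le h_+$, and therefore $R=E-G(h)\le M/2$.

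If $u=\gamma(s_+)$ is not in $\Sigma_+$, then $h(u)=h_+$. In this case we continue the arc by $u^t$, $0\le t\le t_1:=\tc^{-1/3}$. Along this piece, \eqref{eq:dil} gives $h_++t\le h(u^t)\le1$ and $R(u^t)\le M/2+Ct_1\le M$. Since $\tc\,h_+\to\infty$, it also gives
\[
\frac d{dt}E(u^t)\le-\frac{\tc}C(h_++t)+C\le-\frac{\tc\,t}C .
\]
So $E$ decreases, and $E(u^{t_1})\le\tc+M/4-\tc^{1/3}/(2C)<\tc$. Hence $u^{t_1}\in\Sigma_+$. The endpoint $\gamma(s_-)$ is treated in the same way, with $-t_1\le t\le0$.

\emph{Step 3.} Suppose that $\cN_M$ contains no critical point at the level $c$. By Step 1 there is $\delta>0$ such that $\|(E|_S)'(u)\|\ge\delta$ whenever $|E(u)-c|\le\delta$ and $\operatorname{dist}_\cH(u,\cN_M)\le\delta$. For small $\varepsilon$, the quantitative deformation lemma \cite[Lemma 5.15]{Wi} then provides a deformation of $S$ along which $E$ does not increase, and which carries $\cN_M\cap\{E\le c+\varepsilon\}$ into $\{E\le c-\varepsilon\}$. Such a deformation preserves each of $\Sigma_\pm$. Applying it to the path of Step 2 contradicts the definition of $c$.
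\end{proof}

\begin{Proposition}\label{prop:asym}
Let $v_k$ be positive solutions of \eqref{eq:P} with $R(v_k)\le M$ and $0\le E(v_k)-\tc\to0$. Then
\begin{equation}\label{eq:ER}
E(v_k)-\tc=\big(1+O(1/\tc)\big)R(v_k),
\end{equation}
and \eqref{eq:rates}, \eqref{eq:profile} hold with $\{x_k\}$ bounded.
\end{Proposition}

\begin{proof}
Write $h=h(v_k)$ and $R=R(v_k)$. Since $G(h)\ge\tc-M$, we have $|h|\le1$ for large $k$, so $v_k\in\cN_M$. Lemma \ref{lem:dil} at $t=0$ gives $|G'(h)|\le C\sqrt R$. By \eqref{eq:G},
\[
|h|\le C\sqrt R/\tc,\qquad 0\le\tc-G(h)\le CR/\tc .
\]
This proves \eqref{eq:ER}. Consequently $R\to0$ and $h=o(1/\tc)$. In particular $W(v_k)\to0$ and $T(v_k)=\tau^2e^h+o(1)$. As $\tau^2>2\tc$, \eqref{eq:rates} follows from these facts and \eqref{eq:aP}. Finally $\rho(v_k)/\tau^2\to1$, so Lemma \ref{lem:tail} gives \eqref{eq:profile} with $x_k\in B_{L_0+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
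Combine Propositions \ref{prop:level}, \ref{prop:loc} and \ref{prop:asym}.
\end{proof}

Although $v_k$ is a saddle point, \eqref{eq:ER} controls its potential energy as if it were a minimizer. The selection argument of \cite{GS} is therefore available.

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Let $v_k$ be any positive solutions with $R(v_k)\le M$ and $\tc\le E(v_k)\le c+o(\tau^{-p})$. By \eqref{eq:ER} and Proposition \ref{prop:level},
\begin{equation}\label{eq:Wup}
\limsup\tau^pW(v_k)\le\limsup2\tau^pR(v_k)\le\kappa .
\end{equation}
Let $w_k$ be the rescaled function in \eqref{eq:profile}. Pass to a subsequence along which $w_k$ converges almost everywhere and $x_k$ converges. Since $W(v_k)\to0$, the limit of $x_k$ is a zero $z_i$ of $V$. With $y_k=\tau(x_k-z_i)$,
\[
\tau^{p_i}W(v_k)=\int\tau^{p_i}V\Big(z_i+\frac{x+y_k}\tau\Big)w_k^2(x)\,dx .
\]
For each $x$, the factor in front of $w_k^2$ equals $(1+o(1))V_i(x+y_k)$. If $|y_k|\to\infty$ along a subsequence, Fatou's lemma contradicts \eqref{eq:Wup}. So we may assume $y_k\to y$, and then $\liminf\tau^{p_i}W(v_k)\ge H_i(y)>0$. Comparison with \eqref{eq:Wup} gives $p_i=p$ and $H_i(y)=\kappa$. This proves \eqref{eq:flat}.

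The argument applies to every subsequence, so $2\tau^pR(v_k)\to\kappa$. The expansion of $c$ follows from \eqref{eq:ER}, applied to the solutions of Proposition \ref{prop:loc}.
\end{proof}

It remains to remove the hypothesis $R(v_k)\le M$ under $(V_e)$. The rescaling in Step 2 below is the one used in \cite[Section 5]{YY}.

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
Here $V_i(x)=|x|^{p_i}\prod_{j\ne i}|z_i-z_j|^{p_j}$. Each $H_i$ is even and strictly convex, so its only minimum point is $0$. Since $V_\infty=\infty$, any $M$ is admissible. By Proposition \ref{prop:asym} and the preceding proof, it suffices to show that $R(v_k)$ is bounded. In doing so we may pass to subsequences. We write $T,W,P,\rho,h$ for the values at $v_k$.

\emph{Step 1. First bounds.} Let $\bar p=\sum_ip_i$. The potential is locally Lipschitz, and as $|x|\to\infty$,
\begin{equation}\label{eq:Vinf}
V=(1+o(1))|x|^{\bar p},\qquad\nabla V=\bar p\,|x|^{\bar p-2}x+o(|x|^{\bar p-1}).
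\end{equation}
Thus $Z=\frac12\int(x\cdot\nabla V)v_k^2$ satisfies $\frac{\bar p}4W-C\le Z\le C(1+W)$. The Pohozaev identities for dilations and translations are
\begin{equation}\label{eq:Poh}
T-Z=\frac{aP}{1+\omega_q},\qquad\int v_k^2\,\nabla V=0 .
\end{equation}
The first one gives
\[
2\sigma E(v_k)=(\sigma-1)T+\sigma W+Z,\qquad\lambda_k=\omega_qT-W-(1+\omega_q)Z .
\]
By \eqref{eq:low} and the formula for $\lambda_k$, we have $W+|Z|+|\lambda_k|\le C(1+T)$. Since $2\sigma E(v_k)=(\sigma-1)\tau^2+o(1)$, the formula for the energy now gives
\begin{equation}\label{eq:Tb}
\tc/C\le T\le\tau^2(1+C/\tc).
\end{equation}
Hence $T\to\infty$ and $(\sigma-1)/C\le T/\tau^2\le2$. As $\sigma\to1$, we obtain $aT^{\sigma-1}=b_q(T/\tau^2)^{\sigma-1}\to a^*$.

\emph{Step 2. There is a single peak.} For points $x_k$ to be chosen, let
\[
w_k=T^{-N/4}v_k(x_k+\cdot/\sqrt T),\qquad \widetilde V_k=T^{-1}V(x_k+\cdot/\sqrt T).
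\]
Then $\|w_k\|_2=\|\nabla w_k\|_2=1$ and
\begin{equation}\label{eq:w}
-\Delta w_k+\Big(\widetilde V_k+\frac{\lambda_k}T\Big)w_k=aT^{\sigma-1}w_k^{q+1},\qquad
aT^{\sigma-1}P(w_k)=\frac{aP}T=1+\frac{W+\lambda_k}T .
\end{equation}
So $P(w_k)$ stays away from zero. By the vanishing lemma of Lions \cite{L}, we can choose $x_k$ so that $w_k\rightharpoonup w_0\ne0$ in $H^1$. The function $\log(1+V)$ is globally Lipschitz, and $\int\widetilde V_kw_k^2=W/T\le C$. Hence, along a subsequence, $\widetilde V_k$ converges locally uniformly to a constant $\nu\ge0$, and $\lambda_k/T\to\lambda_0$. The limit satisfies
\[
-\Delta w_0+(\nu+\lambda_0)w_0=a^*w_0^{q_c+1}.
\]
Its Pohozaev identity and \eqref{eq:GN}, both with exponent $q_c$, give
\[
T(w_0)=P(w_0)/K_{q_c}\le T(w_0)\|w_0\|_2^{q_c}.
\]
Therefore $\|w_0\|_2=1$, $w_k\to w_0$ in $L^2$, and $P(w_k)\to P(w_0)$. By \eqref{eq:w},
\[
1+(W+\lambda_k)/T\to a^*P(w_0)=T(w_0)+\nu+\lambda_0 .
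\]
Since $\liminf W/T\ge\nu$ and $T(w_0)\le1$, we conclude that $T(w_0)=1$ and $w_k\to w_0$ in $H^1$. Now \eqref{eq:Poh} gives $Z/T\to1-T(w_0)=0$. Thus $W=o(T)$ and $\lambda_0=\omega_{q_c}>0$. As $\widetilde V_k\ge0$, local estimates for subsolutions and the comparison principle yield $w_k\le Ce^{-\delta|x|}$.

\emph{Step 3. The peak stays in a bounded set.} If $|x_k|\to\infty$, then \eqref{eq:Poh}, \eqref{eq:Vinf} and dominated convergence give
\[
0=|x_k|^{-\bar p}\int x_k\cdot\nabla V\big(x_k+x/\sqrt T\big)\,w_k^2(x)\,dx\to\bar p,
\]
which is impossible. So $x_k$ is bounded, and the exponential decay gives $W+|Z|\le C$. By \eqref{eq:Tb} and $\rho\le T$, we have $h\le C/\tc$. Finally, \eqref{eq:Poh} and \eqref{eq:aP} give
\[
T-\rho=Z+\rho\big(e^{(\sigma-1)h}-1\big)\le C+C\,\frac{(\sigma-1)\tau^2}{\tc}\le C .
\]
Hence $R(v_k)$ is bounded.
\end{proof}

\end{document}
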